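# Ozawa's boundary rigidity theorem by counting first letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a free group of finite rank at least two, and let $\mu$ be a quasi-invariant, doubly ergodic measure on $\partial\Gamma$. Ozawa proved that the inclusion is the only completely positive map $C^*_r(\Gamma,\partial\Gamma)\to\Gamma\ltimes L^\infty(\partial\Gamma,\mu)$ that fixes $C^*_r\Gamma$ pointwise. We give an elementary proof using one bounded scalar function and one fact about words: a group element cannot cancel against two words with different first letters. The method also determines all quasi-invariant measures for which the conclusion holds.

## 1. Introduction

### The theorem

Let $\Gamma$ be the free group of rank $2\le r<\infty$. Let $S$ be the set of its $2r$ *letters*, that is, the free generators and their inverses. The boundary $X=\partial\Gamma$ is the space of infinite reduced words $\xi=\xi_1\xi_2\cdots$. The group acts on it by concatenation and cancellation. For $a\in S$, put
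$$[a]=\{\xi\in X:\xi_1=a\},\qquad p_a=1_{[a]}.$$

Let $\mu$ be a nonzero $\sigma$-finite Borel measure on $X$. It is *quasi-invariant* if $\Gamma$ preserves its null sets. It is *doubly ergodic* if the diagonal action on $(X^2,\mu\otimes\mu)$ is ergodic.

For quasi-invariant $\mu$, the von Neumann crossed product $M=\Gamma\ltimes L^\infty(X,\mu)$ is generated by $L^\infty(X,\mu)$ and unitaries $\lambda_g$, $g\in\Gamma$, with $(\lambda_gf\lambda_g^*)(\xi)=f(g^{-1}\xi)$. It has a canonical faithful conditional expectation $E\colon M\to L^\infty(X,\mu)$, which commutes with conjugation by each $\lambda_g$. The unitaries generate the $C^*$-algebra $C^*_r\Gamma$. Together with $C(X)$ they generate the reduced crossed product $C^*_r(\Gamma,X)\subset M$.

**Theorem 1** (Ozawa [Oz, Theorem 1]). *Let $\mu$ be quasi-invariant and doubly ergodic. If $\theta\colon C^*_r(\Gamma,X)\to M$ is completely positive and $\theta|_{C^*_r\Gamma}=\mathrm{id}$, then $\theta=\mathrm{id}$.*

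### Previous proofs

Ozawa shows that the equivariant map $E\circ\theta|_{C(X)}$ is the identity, in four steps.

1. He represents it by an equivariant Borel map $\xi\mapsto\nu_\xi$ from $X$ to the probability measures on $X$.
2. He quotes, from work of Adams, that $\Gamma$ acts tamely on the space of measures not supported on two points.
3. He excludes equivariant maps from $X^2$ to that space, using ergodicity, triviality of stabilizers and diffuseness of $\mu\otimes\mu$.
4. He applies this to $(\xi,\eta)\mapsto\nu_\xi+\delta_\xi+\delta_\eta$.

Uniqueness of the map $\xi\mapsto\nu_\xi$ is an instance of Furman's alignment property [Fu], which Bassi and Rădulescu [BR] used to extend Ozawa's result to other groups. Bader and Furman [BF, §3] give a similar uniqueness argument for convergence actions. It has stronger ergodicity hypotheses and uses properness of the action on measures on distinct triples.

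Kalantar and Kennedy [KK, §5] and Hartman and Kalantar [HK, §3] have short proofs based on the boundary theory of random walks. These assume that $\mu$ is stationary, which Theorem 1 does not. Rigidity of topological boundaries [KK] gives the conclusion when $\theta$ takes values in $C^*_r(\Gamma,X)$. For Theorem 1 at full strength, the simplest earlier proof I know is Ozawa's.

### What is new

We replace all four steps by Lemma 2 below, a maximum principle for one scalar function. Its proof applies the definition of double ergodicity once, to a product set. There are no measure-valued maps, tame or proper actions, triples of boundary points, stabilizers or random walks. We do not need to know that $\mu$ is diffuse.

Beyond the setup above, the only result we quote is the standard multiplicative domain property [BO, Proposition 1.5.7]:

> If $\theta$ is a unital completely positive map between $C^*$-algebras, and $v$ and $\theta(v)$ are both unitary, then $\theta(vx)=\theta(v)\theta(x)$ and $\theta(xv)=\theta(x)\theta(v)$ for all $x$.

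The use of this property and of the faithfulness of $E$ is taken from [Oz]. Working with the projections $p_a$ goes back to Spielberg's Cuntz–Krieger description of the crossed product [Sp]. Equation (1) below is a scalar variant of the fixed-point equation by which Hebisch, Kuhn and Steger encode covariant positive maps [HKS, §4]. The new point is that double ergodicity rules out nonzero solutions directly.

Section 2 is the whole proof. Section 3 contains by-products that are not needed for Theorem 1. These are an exact description of the measures for which its conclusion holds, and a counterexample to the suggestion in [Oz] that diffuseness might suffice.

## 2. The proof

**Lemma 2.** *Let $\mu$ be quasi-invariant and doubly ergodic. If $0\le u\in L^\infty(X,\mu)$ satisfies*
$$u(\xi)=\sum_{a\in S\setminus\{\xi_1\}}u(a^{-1}\xi)\qquad\text{for almost every }\xi,\tag{1}$$
*then $u=0$.*

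*Proof.* Suppose $m=\|u\|_\infty>0$. After discarding a $\Gamma$-invariant null set, we may assume that (1) and $0\le u\le m$ hold everywhere. By (1), prefixing a letter without cancellation cannot increase $u$. Hence $u(g\xi)\le u(\xi)$ whenever the product $g\xi$ involves no cancellation.

Let $A=\{u>m/2\}$. The set $\bigcup_{g\in\Gamma}g^{-1}(A\times A)$ is invariant and not null, so it is conull. Thus for almost every $(\xi,\eta)$ there is a $g$ with $g\xi,g\eta\in A$. If $\xi_1\ne\eta_1$, then $g$ cancels against at most one of $\xi$ and $\eta$, so $\xi\in A$ or $\eta\in A$. In other words,
$$\mu([a]\setminus A)\cdot\mu([b]\setminus A)=0\qquad\text{for all letters }a\neq b.$$
So, up to a null set, $A$ contains all the sets $[a]$ with at most one exception.

The $2r-1\ge3$ words $a^{-1}\xi$ in (1) have distinct first letters. By quasi-invariance, for almost every $\xi$ at least two of them therefore lie in $A$. Then (1) gives $u(\xi)>m$, a contradiction. $\square$

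*Proof of Theorem 1.* The map $\theta$ is unital and fixes each $\lambda_g$, so
$$\theta(\lambda_gx\lambda_h)=\lambda_g\theta(x)\lambda_h .\tag{2}$$
If $wa$ is a reduced word with last letter $a$, then $\lambda_wp_a\lambda_w^*$ is the indicator of the set of words beginning with $wa$. Hence the elements $\lambda_gp_a\lambda_h$ span a dense subspace of $C^*_r(\Gamma,X)$. It therefore suffices to show that $q_a:=\theta(p_a)$ equals $p_a$ for each $a\in S$.

Put $f_a=E(q_a)$, so that $f_a\ge0$ and $\sum_af_a=1$. Since $a$ maps $X\setminus[a^{-1}]$ onto $[a]$, we have $p_a=\lambda_a(1-p_{a^{-1}})\lambda_a^*$. Applying $E\circ\theta$ and using (2) gives
$$f_a(\xi)=1-f_{a^{-1}}(a^{-1}\xi)\qquad\text{almost everywhere.}\tag{3}$$
Define
$$u(\xi)=1-f_{\xi_1}(\xi)=\sum_{a\ne\xi_1}f_a(\xi).$$
For $a\ne\xi_1$ the word $a^{-1}\xi$ begins with $a^{-1}$, so (3) reads $f_a(\xi)=u(a^{-1}\xi)$. Thus $u$ satisfies (1), and $u=0$ by Lemma 2.

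It follows that $E(p_bq_ap_b)=p_bf_a=0$ whenever $a\ne b$. Since $E$ is faithful and $q_a\ge0$, we get $q_a^{1/2}p_b=0$, and so $q_ap_b=0$. Finally, $\sum_bp_b=\sum_bq_b=1$ gives
$$q_a=\sum_bq_ap_b=q_ap_a=\sum_bq_bp_a=p_a.\qquad\square$$

## 3. By-products

### Two remarks

Let $\varphi\colon C(X)\to L^\infty(X,\mu)$ be unital, positive and equivariant. The same argument, with $q_a=f_a=\varphi(p_a)$, shows that $\varphi=\mathrm{id}$. This recovers [Oz, Proposition 3].

Ozawa's application, that $C^*_r(\Gamma,X)$ lies in the injective envelope of $C^*_r\Gamma$, needs the conclusion of Theorem 1 for only one measure. Take the uniform probability measure, which gives equal mass to all cylinders of a given length. Prefixing a letter without cancellation divides this measure by $2r-1$. Integrating (1) therefore gives
$$\int u\,d\mu=(2r-1)\int u\,d\mu,$$
so $u=0$. Thus the application does not require checking that any measure is doubly ergodic.

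### The exact hypothesis on the measure

Let $\sigma(\xi_1\xi_2\cdots)=\xi_2\xi_3\cdots$ be the shift. Equation (1) says that $u(\xi)=\sum_{\sigma\zeta=\xi}u(\zeta)$.

**Theorem 3.** *For a quasi-invariant measure $\mu$ on $X$, the following are equivalent.*

(i) *The inclusion is the only completely positive map $C^*_r(\Gamma,X)\to M$ that is the identity on $C^*_r\Gamma$.*

(ii) *The only nonnegative solution of (1) in $L^\infty(X,\mu)$ is $0$.*

(iii) *Every Borel set $A\subset X$ such that $\sigma A\subset A$ and $\sigma|_A$ is injective is null.*

*Proof.* (iii)⇒(ii). Given a nonzero solution $u$, discard an invariant null set and define $m$ and $A$ as in Lemma 2. The set $A$ is not null, and $\sigma A\subset A$ because $u(\sigma\xi)\ge u(\xi)$. If two points of $A$ had the same image under $\sigma$, then $u$ would exceed $m$ at that image. So $\sigma|_A$ is injective, contrary to (iii).

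(ii)⇒(i). The proof of Theorem 1 uses double ergodicity only through (ii).

(i)⇒(iii). Suppose that $A$ is a non-null Borel set, $\sigma A\subset A$, and $\sigma|_A$ is injective. The set $\sigma A=\bigcup_aa^{-1}(A\cap[a])$ is Borel. Define a Borel right inverse $\tau$ of $\sigma$ by $\tau=(\sigma|_A)^{-1}$ on $\sigma A$, and $\tau\xi=\xi_1\xi$ elsewhere.

Let $t(\xi)$ be the inverse of the first letter of $\tau\xi$. Then $t(\xi)\ne\xi_1$, and in particular $t(\tau\xi)\ne t(\xi)^{-1}$. So
$$P\xi=t(\xi)\,t(\tau\xi)\,t(\tau^2\xi)\cdots$$
is a reduced word whose first letter differs from that of $\xi$.

For $\xi\in A$ we have $\tau\sigma\xi=\xi$, and hence $P(\sigma\xi)=\xi_1^{-1}P\xi$. Since $\sigma A\subset A$, iteration gives $P(v\zeta)=vP\zeta$ whenever $v\zeta\in A$ and the product $v\zeta$ involves no cancellation.

Now suppose that $\xi$ and $g\xi$ both lie in $A$. Let $v$ be the prefix of $\xi$ cancelled by $g$. Then $\xi=v\zeta$, $g=wv^{-1}$ and $g\xi=w\zeta$ for some $w$ and $\zeta$, with no cancellation in these three products. Therefore
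$$P(g\xi)=wP\zeta=gP\xi.$$
So $T(g\xi)=gP\xi$, for $g\in\Gamma$ and $\xi\in A$, is a well-defined equivariant Borel map on $\Gamma A$. Extend it by the identity on $X\setminus\Gamma A$.

The map $f\mapsto f\circ T$ is a unital equivariant $*$-homomorphism $C(X)\to L^\infty(X,\mu)$. By functoriality of reduced crossed products, it extends to a $*$-homomorphism $\theta\colon C^*_r(\Gamma,X)\to M$ fixing every $\lambda_g$. Choose $a$ with $\mu(A\cap[a])>0$. On $A\cap[a]$ we have $p_a=1$ and $\theta(p_a)=p_a\circ T=0$. So (i) fails. $\square$

Ozawa remarks, after [Oz, Proposition 3], that it is plausible that the assumption on $\mu$ can be relaxed to quasi-invariance and diffuseness. It cannot, even if $\mu$ is also ergodic. Examples of non-unique boundary measures in the related setting of hyperbolic equivalence relations appear in [Ka].

**Corollary 4.** *For every $2\le r<\infty$ there is a diffuse, ergodic, quasi-invariant probability measure on $X$ for which the conclusion of Theorem 1 fails.*

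*Proof.* Fix distinct free generators $a,b$ and an irrational number $\alpha$. Define a Borel map $c\colon\mathbb R/\mathbb Z\to X$ by letting the $n$-th letter of $c(x)$ be $a$ if $x+n\alpha\in[0,\frac12)$ modulo $1$, and $b$ otherwise.

If $x\ne y$, density of $\{n\alpha:n\ge1\}$ gives an $n$ with $x+n\alpha\in(0,\frac12)$ and $y+n\alpha\in(\frac12,1)$. So $c$ is injective. Its image $A$ is Borel, being an injective Borel image of a standard Borel space. Since $\sigma c(x)=c(x+\alpha)$, the shift maps $A$ bijectively onto itself.

Let $\nu$ be the image of Lebesgue measure under $c$. Enumerate $\Gamma=\{g_1,g_2,\dots\}$ and put
$$\mu=\sum_{k\ge1}2^{-k}(g_k)_*\nu.$$
This probability measure is diffuse and quasi-invariant. If $Y\subset X$ is a $\Gamma$-invariant Borel set, then $c^{-1}(Y)$ is invariant under rotation by $\alpha$. So $Y$ or its complement is $\nu$-null, and hence $\mu$-null. Thus $\mu$ is ergodic. Since $\mu(A)>0$, condition (iii) of Theorem 3 fails, and so does (i). $\square$
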